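\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\Ch}{\widehat{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Carleman-Sobolev classes with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Carleman-Sobolev classes with exponent $0<p<1$, assuming no regularity of the weights $M_k\geq1$. We prove that the completion of the tame test functions embeds into $C^\infty$ if and only if $\sum(1-p)^k\log M_k<\infty$, on the line and in every dimension. On the line we determine the best constants in the embedding up to geometric factors, and characterize quasi-analyticity. We also decide two conjectures of Behm and Wennman. Without a growth condition on the test functions the completion is all of $\ell^\infty(L^p)$, while with it the completion contains no isomorphic copy of that space. Finally, the completion increases strictly with the tameness parameter, which answers a question of Hedenmalm and Wennman.
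\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix $0<p<1$, put $q=1-p$, and let $\M=(M_k)_{k\geq0}$ be a sequence of numbers $M_k\geq 1$. This paper concerns the spaces obtained by completing classes of smooth functions with respect to the quasi-norm
$$
\|f\|_\M=\sup_{k\geq0}\frac{\|f^{(k)}\|_p}{M_k}.
$$
Our aim is to describe them without any regularity assumption on $\M$.

For finitely many derivatives the question goes back to Peetre \cite{Peetre}. Starting from an example of Douady, he showed that in the completion a function and its derivatives become independent elements of $L^p$. Behm and Wennman \cite{BW} took up the case of infinitely many derivatives. They considered the class $\Cc$ of all smooth $f$ with $\|f\|_\M<\infty$, and the subclass $\Sc_0$ given by the growth condition $\limsup\|f^{(k)}\|_\infty^{q^k}\leq1$. Using an estimate of Hedenmalm, they proved that the completion $\Sh_0$ embeds into $C^\infty(\R)$ when
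$$
\mu_\M:=\prod_{k\geq1}M_k^{pq^{k-1}}<\infty,
$$
and they proved a converse for regular weights. They also conjectured that the completion $\Ch$ is isomorphic to $L^p\times L^p\times\cdots$, and that so is $\Sh_0$ for regular weights with $\mu_\M=\infty$. Wennman \cite{W} showed that any finite number of factors $L^p$ can be split off in both cases.

The strongest earlier results that we know of are those of Hedenmalm and Wennman \cite{HW}. They work with logarithmically convex weights and with a scale of classes $\Sc_\theta$, $\theta\geq0$, in which the bound $1$ in the growth condition becomes $e^\theta$. For $\mu_\M=\infty$ they place $\Sh_\theta$ between the weighted sequence spaces $c_0(L^p)$ and $\ell^\infty(L^p)$. This is done for \emph{$p$-regular} weights, which requires in particular that $q^k\log M_k$ either tends to zero or is eventually bounded away from zero. They ask whether $\Sh_\theta$ depends on $\theta$ in this regime. For $\mu_\M<\infty$ they show that $\Sc_\theta$ is not quasi-analytic if $\theta>0$. For $\theta=0$ they obtain a Denjoy-Carleman theorem for \emph{decay-regular} weights, meaning that $M_k/M_{k+1}$ is either summable or bounded below by a geometric sequence.

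We prove four results, each valid for every weight sequence. The first is that $\mu_\M<\infty$ is the exact condition for a smooth embedding. If it fails, then $\Sh_\theta$ contains $c_0(L^p)$ and admits no continuous linear injection even into the distributions (Theorem~\ref{t:dichotomy}).

The second makes the embedding sharp. We associate with $\M$ and $\theta$ a logarithmically convex sequence $(N_n)$, and show that the best constant $K_n$ in $\|f^{(n)}\|_\infty\leq K_n\|f\|_\M$ satisfies
$$
C^{-n-1}N_n\leq K_n\leq 2^{1/p}N_n,\qquad C=C(p).
$$
Moreover, $\Sc_\theta$ is quasi-analytic if and only if $\sum N_{k-1}/N_k=\infty$ (Theorem~\ref{t:smooth}). This removes both convexity and decay-regularity from the criterion of \cite{HW}.

The third concerns the conjectures. The full product of copies of $L^p$ is not locally bounded, so we read them as statements about the bounded product $\ell^\infty(L^p)$, in which the completions naturally lie. The first conjecture is then true, and the isomorphism is the canonical isometry (Theorem~\ref{t:C}). The second is false for every weight (Theorem~\ref{t:size}). We also show that $\Sh_\theta$ always increases strictly with $\theta$ (Theorem~\ref{t:theta}).

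The fourth is that the threshold $\mu_\M<\infty$ is the same on $\R^d$ for every $d$ (Theorem~\ref{t:Rd}).

Section~1 contains the definitions. Section~2 treats the smooth regime and constructs the kernels on which the converse results of Section~3 are based. Section~4 deals with higher dimensions, and Section~5 records what remains open.

\section{Preliminaries and definitions}

Functions are real-valued, and $m_k=\log M_k\geq0$. Thus $\mu_\M<\infty$ means that $\sum q^km_k<\infty$. The letter $C$ denotes constants, at least $1$, which depend only on $p$ and may change from line to line. We write $\tau_a$ for translation by $a$ and $H_a=a^{-1}\chi_{[0,a]}$, so that $H_a'=a^{-1}(\delta_0-\delta_a)$. The inequality $\|\sum g_i\|_p^p\leq\sum\|g_i\|_p^p$ is used without comment.

\begin{definition}
For $f\in C^\infty(\R)$ let $\vartheta(f)=\limsup_k q^k\log^+\|f^{(k)}\|_\infty$. For $0\leq\theta<\infty$ put
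$$
\Cc=\{f\in C^\infty(\R):\|f\|_\M<\infty\},\qquad \Sc_\theta=\{f\in\Cc:\vartheta(f)\leq\theta\}.
$$
Let $X$ be the space of sequences $(g_k)_{k\geq0}$ in $L^p(\R)$ with finite quasi-norm $\sup_k\|g_k\|_p/M_k$, and let $X_0$ be the subspace where $\|g_k\|_p/M_k\to0$.
\end{definition}

The spaces $X$ and $X_0$ are isometric to $\ell^\infty(L^p)$ and $c_0(L^p)$. The map $f\mapsto(f^{(k)})_{k\geq0}$ is an isometry of $\Cc$ into the complete space $X$, and we identify $\Ch$ and $\Sh_\theta$ with the closures of the images of $\Cc$ and $\Sc_\theta$.

The dilate $f(\cdot/b)$ has the same value of $\vartheta$ as $f$, and the $L^p$ quasi-norm of its $k$-th derivative is $b^{1/p-k}\|f^{(k)}\|_p$.

Let $f\in\Sc_\theta$ and $f^{(-1)}(x)=\int_{-\infty}^xf$. Since a function in $L^p(\R)$ takes arbitrarily small values, we have Hedenmalm's inequality \cite[Proposition~2.2]{BW}
\begin{equation}\label{e:basic}
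\|f^{(k-1)}\|_\infty\leq\|f^{(k)}\|_1\leq\|f^{(k)}\|_p^p\,\|f^{(k)}\|_\infty^q,\qquad k\geq0.
\end{equation}
By downward induction it shows that $f^{(k)}$ is bounded for all $k\geq-1$. It also suggests the following definition.

\begin{definition}
A real sequence $L=(L_k)_{k\geq-1}$ is \emph{admissible} if it is convex, $\limsup q^kL_k\leq\theta$, and
\begin{equation}\label{e:adm}
L_{k-1}\leq qL_k+pm_k,\qquad k\geq0.
\end{equation}
We let $N_n$ be the supremum of $e^{L_n}$ over all admissible $L$.
\end{definition}

\begin{lemma}\label{l:N}
If $\mu_\M<\infty$, then $(\log N_n)_{n\geq-1}$ is admissible and
\begin{equation}\label{e:N}
0\leq\log N_n\leq\theta q^{-n}+\sum_{j\geq1}pq^{j-1}m_{n+j}.
\end{equation}
The second inequality is an equality if $\M$ is logarithmically convex.
\end{lemma}

\begin{proof}
The zero sequence is admissible, and iteration of \eqref{e:adm} gives the upper bound. The right-hand side of \eqref{e:N} is $(\theta+o(1))q^{-n}$, and both convexity and \eqref{e:adm} pass to suprema. If $(m_k)$ is convex, the right-hand side is itself admissible.
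\end{proof}

For logarithmically convex $\M$ and $\theta=0$ we thus recover the sequence used in \cite{HW}. In general the inequality is far from an equality. If $\theta=0$ and $M_k=1$ for $k\neq1$, then every admissible $L$ has $2L_0\leq L_{-1}+L_1\leq qL_0$. Hence $N_0=1$, although $\mu_\M=M_1^p$ may be arbitrarily large.

We shall use three classical theorems. Kolmogorov's inequality \cite{Kol} implies that a smooth $F$ with bounded derivatives on $\R$ satisfies
$$\|F^{(k)}\|_\infty\leq2\|F\|_\infty^{1-k/n}\|F^{(n)}\|_\infty^{k/n},\qquad 0<k<n.$$
The Denjoy-Carleman theorem \cite[Theorem~1.3.8]{Hor} implies the following: if $(N_k)$ is logarithmically convex with $\sum N_{k-1}/N_k=\infty$, if $\|f^{(k)}\|_\infty=O(N_k)$, and if $f$ vanishes to infinite order at a point, then $f=0$. Day's theorem \cite{Day} says that $L^p(\R)$ has no nonzero continuous linear functional.

\section{Optimal smooth embedding of $\Sh_\theta$}

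We call $\Sc_\theta$ \emph{quasi-analytic} if no nonzero member vanishes to infinite order at a point. Put
$$K_n=\sup\{\|f^{(n)}\|_\infty: f\in\Sc_\theta,\ \|f\|_\M\leq1\}.$$

\begin{theorem}\label{t:smooth}
Assume that $\mu_\M<\infty$. Then $\Sh_\theta=\Sc_\theta$ and
$$
C^{-n-1}N_n\leq K_n\leq2^{1/p}N_n,\qquad n\geq0.
$$
The class $\Sc_\theta$ is quasi-analytic if and only if $\sum_{k\geq0}N_{k-1}/N_k=\infty$.
\end{theorem}

The proof is given at the end of the section. We begin with the upper bound, which combines \eqref{e:basic} with the classical method of convex regularization \cite{Man}.

\begin{proposition}\label{p:upper}
We have $K_n\leq2^{1/p}N_n$.
\end{proposition}

\begin{proof}
Let $f\in\Sc_\theta$ with $0<\|f\|_\M\leq1$. No derivative of $f$ vanishes identically, so $\lambda_k=\log\|f^{(k)}\|_\infty$ is real for $k\geq-1$. By Kolmogorov's inequality, the greatest convex minorant $\lambda^c$ of $\lambda$ satisfies $\lambda-\log2\leq\lambda^c\leq\lambda$. Then \eqref{e:basic} gives
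$$\lambda^c_{k-1}\leq q\lambda_k+pm_k\leq q\lambda^c_k+q\log2+pm_k.$$
Hence $L=\lambda^c-\frac qp\log2$ is admissible, and $\lambda_n\leq L_n+\frac1p\log2$.
\end{proof}

\subsection{Construction of localized kernels by infinite convolutions}

The test functions of \cite{BW,W,HW} are the convolutions $H_{a_0}*H_{a_1}*\cdots$ from \cite[Section~1.3]{Hor}. The $k$-th derivative of such a function lives on intervals of length $\sum_{j\geq k}a_j$, and one needs regularity of the sequence to compare this with $a_k$. We construct kernels for which no such comparison is needed.

For a measure or a function $\nu$, and for $b>0$, put
$$[\nu]_b=\int(1+|x|/b)^{1/p}\,d|\nu|(x).$$
This quantity decreases with $b$ and satisfies $[\nu*\nu']_b\leq[\nu]_b[\nu']_b$. For a function $g$, H\"older's inequality gives
\begin{equation}\label{e:holder}
\|g\|_p\leq[g]_b\Big(\int(1+|x|/b)^{-1/q}dx\Big)^{q/p}\leq Cb^{q/p}[g]_b.
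\end{equation}

\begin{proposition}\label{p:kernel}
For every non-increasing sequence $(a_k)_{k\geq0}$ of positive numbers there is a probability density $u\in C^\infty(\R)$, vanishing for $|x|>8\sum a_k$, such that $[u]_{a_0}\leq C$ and
$$
\|u^{(k)}\|_\infty\leq\frac{C^{k+1}}{a_0\cdots a_k},\qquad
\|u^{(k)}\|_p\leq\frac{C^{k+1}a_k^{1/p}}{a_0\cdots a_k},\qquad k\geq0.
$$
\end{proposition}

The idea is to replace a run of $\ell$ comparable factors $H_a$ by a single spline. Its support has length of order $\ell a$, but most of its mass lies in an interval of length of order $a$. We obtain it from a band-limited function, using a cut-off of Ehrenpreis type (see \cite[Section~1.4]{Hor}) followed by a spline approximation in the manner of Schoenberg.

\begin{lemma}\label{l:block}
For each $\ell\in\{1,2,\ldots,\infty\}$ there is a probability density $\phi_\ell$, vanishing for $|x|>4\ell$, with $[\phi_\ell^{(r)}]_1\leq C^{r+1}$ for all integers $0\leq r\leq\ell$. The distributional derivative $\phi_\ell^{(r)}$ is a function if $r<\ell$, and a combination of at most $9^\ell$ point masses if $r=\ell$.
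\end{lemma}

\begin{proof}
Fix a probability density $\psi$ in the Schwartz class with $\psi(0)>0$ and $\hat\psi$ compactly supported. Fix also a Schwartz function $\kappa$ with $\psi*\kappa=\psi$. Then $\psi^{(r)}=\psi*(\kappa')^{*r}$, so $[\psi^{(r)}]_1\leq C^{r+1}$. We take $\phi_\infty=\psi$.

For finite $\ell$ let $\zeta=\chi_{[-\ell-1,\ell+1]}*(\frac12\chi_{[-1,1]})^{*\ell}$. This function equals $1$ on $[-1,1]$, vanishes for $|x|>2\ell+1$, and has $|\zeta^{(r)}|\leq1$ for $r\leq\ell$. By Leibniz' rule the probability density $g=\zeta\psi/\int\zeta\psi$ has $[g^{(r)}]_1\leq C^{r+1}$ for $r\leq\ell$.

Let $H=H_{1/\ell}$, let $P$ be the push-forward of measures under $x\mapsto\lfloor\ell x\rfloor/\ell$, and put $\phi_\ell=(Pg)*H^{*\ell}$. Since $P$ commutes with $\tau_{1/\ell}$,
$$
\phi_\ell^{(r)}=P\big(g*(H')^{*r}\big)*H^{*(\ell-r)}=P\big(g^{(r)}*H^{*r}\big)*H^{*(\ell-r)},\qquad r\leq\ell.
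$$
Each of the three operations applied to $g^{(r)}$ moves mass by a distance at most $1$, and so multiplies $[\,\cdot\,]_1$ by at most $2^{1/p}$. The support of $\phi_\ell$ lies in $[-2\ell-1,2\ell+2]$. Finally, $\phi_\ell^{(\ell)}$ is carried by $\ell^{-1}\mathbb Z\cap[-4\ell,4\ell]$, which has $8\ell^2+1\leq9^\ell$ points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:kernel}]
Let $b_i=2^{-i}a_0$ for $i\geq0$, and let $\ell_i$ be the number of $k$ with $b_i/2<a_k\leq b_i$. Indices with $\ell_i=0$ are omitted in what follows. Take independent random variables $Z_i$ with densities $\phi_{\ell_i}$. They are uniformly bounded in $L^{1/p}$, so $\sum b_iZ_i$ converges. Let $u$ be the law of this sum, $\Phi_i$ the density of $b_iZ_i$, and $\nu_i$ the law of $\sum_{j>i}b_jZ_j$. Minkowski's inequality gives $[u]_{a_0}\leq C$ and $[\nu_i]_{b_i}\leq C$. The assertion about the support follows from $4\sum\ell_ib_i\leq8\sum a_k$.

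Given $k$, choose $i$ with $b_i/2<a_k\leq b_i$. Then $k=\sum_{j<i}\ell_j+r$ with $0\leq r<\ell_i$. We have $u^{(k)}=\rho*w$, where $\rho$ is the convolution of the measures $\Phi_j^{(\ell_j)}$, $j<i$, and $w=\Phi_i^{(r)}*\nu_i$. The measure $\rho$ consists of at most $9^k$ point masses and has total variation at most $C^k\prod_{j<i}b_j^{-\ell_j}$. The function $w$ satisfies $[w]_{b_i}\leq C^{r+1}b_i^{-r}$. Since
$$b_i^{-r}\prod_{j<i}b_j^{-\ell_j}\leq\frac1{a_0\cdots a_{k-1}},$$
we obtain, using \eqref{e:holder} for the second estimate,
$$
\|u^{(k)}\|_1\leq\frac{C^{k+1}}{a_0\cdots a_{k-1}},\qquad\|u^{(k)}\|_p\leq\frac{C^{k+1}a_k^{q/p}}{a_0\cdots a_{k-1}}.
$$
The first estimate shows that $u$ is smooth and bounds $\|u^{(k)}\|_\infty\leq\|u^{(k+1)}\|_1$. The second is the required one, because $q/p=1/p-1$.
\end{proof}

If $L=(L_k)_{k\geq-1}$ is convex, then $a_k=e^{L_{k-1}-L_k}$ is non-increasing. We denote the corresponding kernel by $u_L$. It satisfies
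\begin{equation}\label{e:uL}
e^{L_{-1}}\|u_L^{(k)}\|_\infty\leq C^{k+1}e^{L_k},\qquad
e^{L_{-1}}\|u_L^{(k)}\|_p\leq C^{k+1}e^{(L_{k-1}-qL_k)/p}.
\end{equation}
The last exponential is at most $M_k$ when \eqref{e:adm} holds.

\subsection{Sharpness of the bounds}

\begin{proposition}\label{p:lower}
If $L$ is admissible, then $K_n\geq C^{-n-1}e^{L_n}$ for all $n\geq0$.
\end{proposition}

\begin{proof}
Let $a_k=e^{L_{k-1}-L_k}$, let $v$ be the kernel of the sequence $(a_{n+k})_{k\geq0}$, and put $w=H_{a_0}*\cdots*H_{a_{n-1}}*v$. For $k\geq n$,
$$w^{(k)}=\frac{V^{(k-n)}}{a_0\cdots a_{n-1}},\qquad V=\prod_{j<n}(1-\tau_{a_j})\,v.$$
For $k<n$, the function $a_0\cdots a_{k-1}w^{(k)}$ is a signed sum of $2^k$ translates of $w_k=H_{a_k}*\cdots*H_{a_{n-1}}*v$, and $[w_k]_{a_k}\leq2^{n/p}C$. Proposition~\ref{p:kernel} and \eqref{e:holder} therefore give $\vartheta(w)\leq\theta$ and
$$e^{L_{-1}}\|w^{(k)}\|_p\leq C_1^{n+k+1}M_k,\qquad k\geq0,$$
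with $C_1=C_1(p)$. Thus $f(x)=C_1^{-n-1-1/p}e^{L_{-1}}w(x/C_1)$ lies in the unit ball of $\Sc_\theta$, and $\|f^{(n)}\|_\infty\geq C^{-n-1}e^{L_n}a_n\|V\|_\infty$.

It remains to show that $a_n\|V\|_\infty\geq C^{-n-1}$. Since $\int|x|v\leq Ca_n$, we have $|\hat v|\geq\frac12$ on $[0,\xi_0]$, where $\xi_0=1/(2Ca_n)$. The periodic function $\log|2\sin(t/2)|$ has mean zero, and hence a bounded primitive. As $a_j\xi_0\geq1/(2C)$ for $j<n$, the mean of $\log|2\sin(a_j\xi/2)|$ over $0\leq\xi\leq\xi_0$ is bounded below by a constant depending only on $p$. So for some $\xi\in[0,\xi_0]$,
$$|\hat V(\xi)|=|\hat v(\xi)|\prod_{j<n}|2\sin(a_j\xi/2)|\geq C^{-n-1}.$$
On the other hand, $|\hat V(\xi)|\leq\|V\|_p^p\|V\|_\infty^q\leq2^nCa_n^q\|V\|_\infty^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
The estimates are Propositions~\ref{p:upper} and~\ref{p:lower}. A Cauchy sequence in $\Sc_\theta$ therefore converges uniformly, with all its derivatives, to a function $f$ with $\|f^{(n)}\|_\infty=O(N_n)$. By Lemma~\ref{l:N} we have $\vartheta(f)\leq\theta$, and by Fatou's lemma the sequence converges to $f$ in $\|\cdot\|_\M$. Hence $\Sh_\theta=\Sc_\theta$.

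If $\sum N_{k-1}/N_k=\infty$, quasi-analyticity follows from the Denjoy-Carleman theorem. If the sum is finite, take $L=\log N$. Then $u_L$ has compact support, and by \eqref{e:uL} its dilate $u_L(\cdot/C)$ belongs to $\Sc_\theta$.
\end{proof}

\section{Converse results for $\Sh_\theta$ and $\Ch$}

\subsection{Necessity of $\mu_\M<\infty$ for all weights}

\begin{theorem}\label{t:dichotomy}
For every $\M$ and every $\theta\geq0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu_\M<\infty$;
\item[(b)] $K_0<\infty$, that is, $\|\cdot\|_\M$ controls the supremum norm on $\Sc_\theta$;
\item[(c)] the canonical map $(g_k)\mapsto g_0$ from $\Sh_\theta$ to $L^p$ is injective;
\item[(d)] the continuous linear functionals on $\Sh_\theta$ separate points.
\end{enumerate}
If $\mu_\M=\infty$, then $X_0\subset\Sh_0\subset\Sh_\theta$.
\end{theorem}

Regularity of the weights is made unnecessary by the following recursion. It keeps a convex sequence growing as slowly as \eqref{e:adm} permits, subject to a minimal rate $1+p$.

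\begin{lemma}\label{l:recursion}
For $A>0$ define $L_{-1}=A$ and
$$L_k=\max\Big\{(1+p)L_{k-1},\ \frac{L_{k-1}-pm_k}{q}\Big\},\qquad k\geq0.$$
Then $L$ is convex and satisfies \eqref{e:adm}. The increments $s_k=L_k-L_{k-1}$ satisfy $s_k\geq pA(1+p)^k$ and $s_{k+2}\geq(1+p)s_k$. The sequence $q^kL_k$ converges, and its limit is $0$ if $\mu_\M=\infty$.
\end{lemma}

\begin{proof}
Inequality \eqref{e:adm} is built into the definition. Since $m_k\geq0$ and $1+p<1/q$, we have $(1+p)L_{k-1}\leq L_k\leq L_{k-1}/q$. This says that $pL_{k-1}\leq s_k\leq pL_k$, which gives $s_k\leq s_{k+1}$ and both estimates for the increments.

The positive numbers $t_k=q^kL_k$ satisfy
$$t_{k-1}-t_k=\min\{p^2t_{k-1},\ pq^{k-1}m_k\}.$$
So they decrease to a limit, and these differences are summable. If the limit is positive, the minimum must eventually be attained by its second entry, and then $\sum q^km_k<\infty$.
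\end{proof}

\begin{lemma}\label{l:moll}
For $n\geq0$ and $\eps>0$ there is a smooth probability density $v$, supported in $[-\eps,\eps]$, with $\vartheta(v)<\infty$ and $\|v^{(k)}\|_p\leq\eps2^{-k}M_{k+n}$ for all $k\geq0$. If $\mu_\M=\infty$, we can take $\vartheta(v)=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:recursion} to the weights $(M_{k+n})_{k\geq0}$; the shift does not affect the finiteness of $\mu_\M$. By \eqref{e:uL},
$$\vartheta(u_L)\leq\lim q^kL_k,\qquad\|u_L^{(k)}\|_p\leq e^{-A}C^{k+1}M_{k+n}.$$
Moreover, $u_L$ vanishes for $|x|>8\sum e^{-s_k}$, and this sum tends to $0$ as $A\to\infty$. Take $v(x)=(2C)^{-1}u_L(x/(2C))$ with $A$ large.
\end{proof}

Next we prescribe one derivative and make all the others small. The cancellation by narrow spikes used here is the device of Douady and Peetre \cite{Peetre}.

\begin{lemma}\label{l:one}
For $n\geq0$, $g\in L^p$ and $\eps>0$ there is $f\in C_c^\infty(\R)$ with $\vartheta(f)<\infty$ and
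$$
\|f^{(n)}-g\|_p\leq\eps,\qquad\|f^{(k)}\|_p\leq\eps2^{-k}M_k\quad(k\neq n),\qquad\|f^{(k)}\|_\infty\leq\eps\quad(0\leq k<n).
$$
If $\mu_\M=\infty$, we can take $\vartheta(f)=0$.
\end{lemma}

\begin{proof}
Step functions are dense, so we may assume that $g=\chi_{[0,b]}$. For small $\eta>0$ put
$$\gamma=\chi_{[0,1]}-\sum_{0\leq i<n}c_i\,\tau_{i/n}H_\eta,$$
with the $c_i$ chosen so that the moments of $\gamma$ of order less than $n$ vanish. As $\eta\to0$, the matrix of this linear system tends to an invertible Vandermonde matrix, so the $c_i$ exist and stay bounded. Since $\|H_\eta\|_p=\eta^{q/p}$, we can fix $\eta$ so that $\|\gamma-\chi_{[0,1]}\|_p$ is as small as we wish.

Let $\delta=b/R$ for a large integer $R$, and let $g_\delta(x)=\sum_{0\leq i<R}\gamma(x/\delta-i)$. Then $\|g_\delta-g\|_p^p=b\|\gamma-\chi_{[0,1]}\|_p^p$. By the moment conditions, the $n$-fold primitive $G$ of $g_\delta$ is supported in $[0,b]$ and satisfies $\|G^{(k)}\|_\infty=O(\delta^{n-k})$ for $k<n$. Fix $R$ so large that these norms are as small as we wish.

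Put $f=G*v$, where $v$ is given by Lemma~\ref{l:moll} with shift $n+1$ and parameter $\eps'$. For $k<n$, the function $f^{(k)}$ is bounded by $\|G^{(k)}\|_\infty$ and supported in $[-\eps',b+\eps']$. As $\eps'\to0$ we have $f^{(n)}=g_\delta*v\to g_\delta$ in $L^p$. For $k>n$ we have $f^{(k)}=g_\delta'*v^{(k-n-1)}$, where $g_\delta'$ is a fixed finite combination of point masses. Hence $\vartheta(f)\leq\vartheta(v)$ and $\|f^{(k)}\|_p=O(\eps')2^{-k}M_k$, uniformly in $k>n$. It remains to take $\eps'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
By Theorem~\ref{t:smooth}, (a) implies the other statements; for (d) use point evaluations. Suppose that $\mu_\M=\infty$. Lemma~\ref{l:moll} gives $v\in\Sc_0$ with $\|v\|_\M\leq\eps$ and $\|v\|_\infty\geq1/(2\eps)$, so (b) fails. By Lemma~\ref{l:one}, $\Sh_0$ contains every sequence with a single nonzero entry, and hence contains $X_0$. Thus (c) fails, and (d) fails by Day's theorem.
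\end{proof}

\subsection{The completion of $\Cc$}

\begin{theorem}\label{t:C}
For every $\M$ we have $\Ch=X$.
\end{theorem}

\begin{proof}
Let $(g_n)\in X$ and $\eps>0$. Let $f_n$ be given by Lemma~\ref{l:one} for the data $n$, $g_n$ and $2^{-n}\eps$. Since $\|f_n^{(k)}\|_\infty\leq2^{-n}\eps$ for $n>k$, the series $f=\sum f_n$ converges uniformly with all its derivatives. So $f$ is smooth, and for every $k$,
$$
\|f^{(k)}-g_k\|_p^p\leq\|f_k^{(k)}-g_k\|_p^p+\sum_{n\neq k}\|f_n^{(k)}\|_p^p\leq\frac{\eps^pM_k^p}{1-2^{-p}}.\qedhere
$$
\end{proof}

\begin{remark}
Behm and Wennman also mention the quasi-norm $(\sum_k\|f^{(k)}\|_p^p/M_k^p)^{1/p}$. The factors $2^{-k}$ in Lemma~\ref{l:one} show that for this quasi-norm the completion of the smooth functions is the whole $\ell^p$-sum of copies of $L^p$, which is isometric to $L^p$. If $\mu_\M=\infty$, functions with $\vartheta(f)=0$ suffice. In that setting both conjectures are therefore true, with no regularity assumption.
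\end{remark}

\subsection{The size of $\Sh_\theta$}

\begin{theorem}\label{t:size}
For every $\M$ and $\theta$, no subspace of $\Sh_\theta$ is isomorphic to $\ell^\infty(L^p)$. If $\mu_\M=\infty$, then $\Sh_\theta$ is not separable, so it is not isomorphic to $c_0(L^p)$ or to $L^p$ either.
\end{theorem}

The obstruction is that the coordinates of an element of $\Sh_\theta$ cannot concentrate too quickly. Put $\eta_k=\exp(-(\theta+1)q^{-k})$. Then
\begin{equation}\label{e:nonconc}
\lim_{k\to\infty}M_k^{-p}\int_{E_k}|g_k|^p=0\qquad\text{whenever }(g_k)\in\Sh_\theta\text{ and }|E_k|\leq\eta_k.
\end{equation}
Indeed, for $f\in\Sc_\theta$ we have $\int_{E_k}|f^{(k)}|^p\leq\eta_k^{q}$ for large $k$, and the property passes to limits in $X$. In contrast, operators on $L^p$ always produce concentration. The next lemma is in the spirit of Kalton's description of such operators \cite{Kal}, but has a direct proof.

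\begin{lemma}\label{l:conc}
Let $U$ be a bounded operator on $L^p$ with $\|U\|>1$, and let $\eta>0$. There are a unit vector $x$ and a set $E$ with $|E|\leq\eta$ and $\int_E|Ux|^p\geq\frac12$.
\end{lemma}

\begin{proof}
Choose a unit vector $y$ and a set $F$ of finite measure with $\int_F|Uy|^p>1$. Define $t>0$ by $t^p|F|=\frac12$. Cutting the line into $R$ intervals, write $y=R^{-1/p}\sum_{i=1}^Rx_i$ with unit vectors $x_i$. Let $E_i=\{|Ux_i|>tR^{q/p}\}$. Then $|Uy|\leq t+R^{-1/p}\sum|Ux_i|\chi_{E_i}$, so
$$1<\frac12+\frac1R\sum_{i=1}^R\int_{E_i}|Ux_i|^p.$$
One of the integrals exceeds $\frac12$. Also $|E_i|\leq\|U\|^pt^{-p}R^{-q}\leq\eta$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
We use a gliding hump argument modelled on Rosenthal's \cite{Ros}. Suppose that $T:\ell^\infty(L^p)\to\Sh_\theta$ is bounded and linear with $\|Tx\|\geq2\|x\|$. Let $T_kx=(Tx)_k/M_k$, and for a set $A$ of indices let $\omega_k(A)$ be the norm of $T_k$ on the sequences supported in $A$. If $x_1,\ldots,x_R$ are unit vectors supported in disjoint sets of indices, then $\|\sum\pm x_i\|=1$. The reverse Minkowski inequality in $L^{p/2}$ and Khinchin's inequality give
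$$
\Big(\sum_i\|T_kx_i\|_p^2\Big)^{p/2}\leq\int\Big(\sum_i|T_kx_i|^2\Big)^{p/2}\leq C\,\mathbb E\Big\|T_k\sum_i\pm x_i\Big\|_p^p\leq C\|T\|^p.
$$
Thus $\omega_k(A_i)\to0$ for every disjoint sequence $(A_i)$. Consequently, every infinite set has an infinite subset on which finitely many given $\omega_k^p$ are all at most $\frac18$.

Start with $A_0=\mathbb N$ and $k_0=-1$. Suppose that $A_{l-1}$ is infinite and $\omega_k(A_{l-1})^p\leq\frac18$ for $0\leq k\leq k_{l-1}$. Pick $j_l\in A_{l-1}$. There is a $k_l$ with $\omega_{k_l}(\{j_l\})>1$, and necessarily $k_l>k_{l-1}$. Lemma~\ref{l:conc} gives a unit vector $x_l$ supported at the index $j_l$, and a set $F_l$ with $|F_l|\leq\eta_{k_l}$ and $\int_{F_l}|T_{k_l}x_l|^p\geq\frac12$. Since $|a+b|^p+|a-b|^p\geq|b|^p$, we can choose the sign of $x_l$ so that
$$\int_{F_l}|T_{k_l}(x_1+\cdots+x_l)|^p\geq\tfrac14.$$
Then choose an infinite set $A_l\subset A_{l-1}\setminus\{j_l\}$ with $\omega_k(A_l)^p\leq\frac18$ for $k\leq k_l$.

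Let $x=\sum x_l$, summed coordinatewise. The tail $x-(x_1+\cdots+x_l)$ is a unit vector supported in $A_l$. Hence $\int_{F_l}|T_{k_l}x|^p\geq\frac18$ for all $l$, which contradicts \eqref{e:nonconc}.

Now let $\mu_\M=\infty$. For $n\geq1$, Lemma~\ref{l:one} gives a compactly supported $f_n\in\Sc_0$ such that $\|f_n^{(k)}\|_p^p/M_k^p$ is within $2^{-n-1}$ of $1$ for $k=n$, and within $2^{-n-1}$ of $0$ for $k\neq n$. Replace $f_n$ by $R^{-1/p}$ times a sum of $R$ disjointly supported translates. This preserves the $L^p$ quasi-norms of all derivatives and divides their supremum norms by $R^{1/p}$. We may therefore assume that
$$\|f_n^{(k)}\|_\infty\leq2^{-n}\exp(q^{-k}/n),\qquad k\geq0.$$
For any set $B$ of positive integers, $f_B=\sum_{n\in B}f_n$ is then smooth and $\|f_B\|_\M^p\leq\frac32$. Separating the terms with $n<n_0$, we see that $\vartheta(f_B)\leq1/n_0$ for every $n_0$, so $f_B\in\Sc_0$. Finally, $\|f_B-f_{B'}\|_\M^p\geq\frac12$ whenever $B\neq B'$.
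\end{proof}

\subsection{Dependence on the growth condition}

For increasing, logarithmically convex weights with $\mu_\M<\infty$ the next theorem is in \cite{HW}, where the case $\mu_\M=\infty$ is left open.

\begin{theorem}\label{t:theta}
For every $\M$ and all $0\leq\theta<\theta'$ we have $\Sh_\theta\neq\Sh_{\theta'}$.
\end{theorem}

Fix $\theta_1\in(\theta,\theta')$. Call $n$ \emph{good} if $M_n\leq2M_k$ for all $k>n$. Since $M_k\geq1$, there are infinitely many good indices.

\begin{lemma}\label{l:hump}
For each large good $n$ there are $F_n\in C_c^\infty(\R)$ and $j=j(n)\leq n$ with the following properties.
\begin{enumerate}
\item[(i)] $\|F_n^{(k)}\|_\infty\leq C^{k+1}\exp(\theta'q^{-k})$ for all $k\geq0$.
\item[(ii)] The numbers $\beta_{n,k}=\|F_n^{(k)}\|_p^p/M_k^p$ satisfy $\beta_{n,k}\leq\beta_{n,j}=1$. They tend to $0$ when either index tends to infinity and the other is fixed.
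\item[(iii)] If $f$ is smooth and $\|f^{(j)}-F_n^{(j)}\|_p^p\leq\frac12M_j^p$, then
$$\log\|f^{(n)}\|_\infty\geq\theta_1q^{-n}-Cn\log n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=p\theta_1q^{-n}$ and define
$$L_k=\frac sp-(n-k)s\quad(-1\leq k\leq n),\qquad L_k=\frac{L_{k-1}+pk^2}{q}\quad(k>n).$$
The increments equal $s$ for $k\leq n$, and $pL_k+pk^2\geq s+pk^2$ for $k>n$. So $L$ is convex. For large $n$ we have $L_k\leq\theta'q^{-k}$ for all $k$. For $k\leq n$ this follows from Bernoulli's inequality, and for $k>n$ from $q^kL_k=\theta_1+\sum_{n<i\leq k}pq^{i-1}i^2$.

The function $\phi=e^{L_{-1}}u_L$ is supported in an interval of length $h=Cne^{-s}$. By \eqref{e:uL},
$$\|\phi^{(k)}\|_p\leq C^{k+1}e^{-(n-k)s}\quad(k\leq n),\qquad\|\phi^{(k)}\|_p\leq C^{k+1}e^{-k^2}\quad(k>n).$$
For $k\leq n$ we also have $\|\phi^{(k)}\|_1\geq h^{-k}\|\phi\|_1=(Cn)^{-k}e^{L_{k-1}}$. Combining this with $\|\phi^{(k)}\|_p^p\geq\|\phi^{(k)}\|_1/\|\phi^{(k)}\|_\infty^q$ and \eqref{e:uL}, we get
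\begin{equation}\label{e:phi}
\log\|\phi^{(k)}\|_p=-(n-k)s+O(n\log n),\qquad0\leq k\leq n,
\end{equation}
with an implied constant depending only on $p$.

Let $\rho_k=\|\phi^{(k)}\|_p/M_k$. Then $\rho_k\to0$ as $k\to\infty$. Since $n$ is good and large, $\rho_k<\rho_n$ for $k>n$. So $\rho_k$ is maximal at some $j\leq n$, and $\log\rho_j\leq Cn\log n$. For fixed $k$, \eqref{e:phi} shows that $\rho_k/\rho_{k+1}\to0$ as $n\to\infty$.

Put $R=\lceil\rho_j^{-p}\rceil$ and $c=R^{-1/p}/\rho_j$. Then $c\leq1$ and $\log c=O(n\log n)$. Let $F_n$ be $c$ times the sum of $R$ translates of $\phi$, spaced more than $(n+2)h$ apart. Then (i) follows from \eqref{e:uL}, and (ii) holds because $\beta_{n,k}=(\rho_k/\rho_j)^p$.

For (iii), let $r=n-j$, $D=(1-\tau_h)^r$ and $B=\sum_i\binom ri^p\geq1$. We have $\|Dg\|_p^p\leq B\|g\|_p^p$ for all $g$. Equality holds for $g=F_n^{(j)}$, since the translates involved do not overlap. The function $DF_n^{(j)}$ is supported on a set of measure at most $R(r+1)h$, and $|Df^{(j)}|\leq h^r\|f^{(n)}\|_\infty$. Integrating over that set gives
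$$BM_j^p\leq\tfrac12BM_j^p+R(r+1)h^{1+rp}\|f^{(n)}\|_\infty^p.$$
Since $M_j^p=Rc^p\|\phi^{(j)}\|_p^p$, it follows from \eqref{e:phi} that
$$p\log\|f^{(n)}\|_\infty\geq-prs+(1+rp)s-O(n\log n)=s-O(n\log n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:theta}]
By (ii) we can choose good indices $n_1<n_2<\cdots$ and disjoint finite sets $I_l$ such that $\beta_{n_l,k}\leq2^{-l-2}$ for $k\notin I_l$. In particular $j(n_l)\in I_l$. Translate the functions $F_{n_l}$ so that their supports are disjoint and tend to infinity, and let $F$ be their sum. Then $\|F\|_\M^p\leq\frac54$, and $F\in\Sc_{\theta'}$ by (i). For $j=j(n_l)$ we have $\|F^{(j)}-F_{n_l}^{(j)}\|_p^p\leq\frac14M_j^p$. If $\|f-F\|_\M^p\leq\frac14$, then (iii) applies for every $l$ and gives $\vartheta(f)\geq\theta_1>\theta$. Hence $F\notin\Sh_\theta$.
\end{proof}

\section{Extension to higher dimensions}

Let $d\geq2$; constants may now depend on $d$ as well. Put $\|f\|_\M=\sup_\alpha\|\partial^\alpha f\|_p/M_{|\alpha|}$. Let $\Sc_\theta(\R^d)$ consist of the smooth $f$ with all derivatives bounded, with $\|f\|_\M<\infty$, and with
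$$\limsup_{|\alpha|\to\infty}q^{|\alpha|}\log^+\|\partial^\alpha f\|_\infty\leq\theta.$$

\begin{theorem}\label{t:Rd}
If $\mu_\M<\infty$, then $\|\cdot\|_\M$ controls the supremum norm of each derivative on $\Sc_\theta(\R^d)$, so the completion embeds canonically and continuously into $C^\infty(\R^d)$. If $\mu_\M=\infty$, there are probability densities in $\Sc_0(\R^d)$ whose supports shrink to the origin and whose quasi-norms tend to zero, so there is no such embedding.
\end{theorem}

Treating one variable after another would require $\sum k^{d-1}q^km_k<\infty$. We avoid this loss by improving the exponent instead, with the help of Gagliardo's inequality \cite{Gag}. It states that if $G_i\geq0$ does not depend on $x_i$, then
$$\int_{\R^d}\prod_{i=1}^dG_i^{1/(d-1)}\leq\prod_{i=1}^d\|G_i\|_{L^1(\R^{d-1})}^{1/(d-1)}.$$

\begin{lemma}\label{l:gain}
Let $p\leq r<1$ and $w_j=r(1-r)^{j-1}$. Suppose that $f\in\Sc_\theta(\R^d)$ and $\|\partial^\alpha f\|_r\leq P_{|\alpha|}$ for all $\alpha$, where $P_k\geq1$ and $\sum w_j\log P_j<\infty$. Then $\|\partial^\alpha f\|_{rd/(d-1)}\leq P'_{|\alpha|}$, where
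$$\log P'_k=\theta q^{-k}+\sum_{j\geq1}w_j\log P_{k+j}.$$
\end{lemma}

\begin{proof}
Let $g=\partial^\alpha f$ and $k=|\alpha|$. Put $Q_j=P_{k+j}^{-r}\int|\partial_i^jg|^rdx_i$, a function of the remaining variables with integral at most $1$. On almost every line parallel to the $x_i$-axis, all the $\partial_i^jg$ belong to $L^r$. Iterating \eqref{e:basic} on such a line, with $r$ in place of $p$, we get
$$\sup_{x_i}|g|^r\leq\|\partial_i^ng\|_\infty^{r(1-r)^n}\prod_{j=1}^nP_{k+j}^{rw_j}\prod_{j=1}^nQ_j^{w_j}.$$
The last product is at most $(1-r)^n+\sum_{j\leq n}w_jQ_j$, by the inequality of arithmetic and geometric means. Letting $n\to\infty$ and using $1-r\leq q$, we find that $G_i=\sup_{x_i}|g|^r$ is at most $(P_k')^r\sum w_jQ_j$. So its integral is at most $(P'_k)^r$, and Gagliardo's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Rd}]
Let $\mu_\M<\infty$ and $\|f\|_\M\leq1$. Lemma~\ref{l:gain} with $r=p$ and $P_k=M_k$ gives bounds with $\log P'_k=O(q^{-k})$ for an exponent larger than $p$. For $r>p$, bounds of this size satisfy the hypothesis of the lemma and are reproduced by it. After finitely many steps we reach an exponent $r\geq1$, with bounds independent of $f$, and Sobolev's inequality applies. The resulting map of the completion is injective, because the $L^p$-limits of the derivatives of a Cauchy sequence agree with their uniform limits.

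Now let $\mu_\M=\infty$. We use an infinite box spline; see \cite{BHR} for the finite ones. Apply Lemma~\ref{l:recursion} to the weights $1,\ldots,1,M_0,M_1,\ldots$, with $d-1$ initial ones, and put $a_j=e^{j-s_j}$. For large $A$ we have $a_{j+1}\leq ea_j$ and $a_{j+2}\leq a_j/2$. Hence $\sum_{j\geq n}a_j\leq Ca_n$, and $\sum a_j\leq Ce^{-pA}\leq1$.

Let $v_j$, $j\geq0$, be the unit vector in the direction $(1,j,\ldots,j^{d-1})$. By Vandermonde's formula, any $d$ of the vectors $v_0,\ldots,v_n$ have a determinant of modulus at least $(n+1)^{-C}$. Let $\nu_j$ be the uniform probability measure on the segment $[0,a_jv_j]$, and let $u=\nu_0*\nu_1*\cdots$. The derivative of $\nu_j$ in the direction $v_j$ is $a_j^{-1}(\delta_0-\delta_{a_jv_j})$.

Let $|\alpha|=k$ and $n=k+d-1$. We apply the $k$ partial derivatives one at a time. Each time we use Cramer's rule to expand the derivative in the directions of $d$ factors among $\nu_0,\ldots,\nu_{n-1}$ which have not yet been differentiated. This writes $\partial^\alpha u$ as a sum of at most $(2d)^k$ translates of terms $c\,u_S\prod_{j\in S}a_j^{-1}$. Here $|c|\leq(n+1)^{Ck}$, the set $S\subset\{0,\ldots,n-1\}$ has $k$ elements, and $u_S$ is the convolution of the $\nu_j$ with $j\notin S$.

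The $d$ factors of $u_S$ with $j\leq n$ form the uniform distribution on a parallelepiped. So $u_S$ has a density bounded by $(n+1)^C\prod_{j\leq n,\,j\notin S}a_j^{-1}$. Its support lies in the unit ball, within distance $\sum_{j\geq n}a_j$ of a hyperplane, and so has measure at most $Ca_n$. Since $a_0\cdots a_n=\exp(A-L_n+n(n+1)/2)$, we conclude from \eqref{e:adm} that
$$
\|\partial^\alpha u\|_\infty\leq\frac{(n+1)^{Cn}}{a_0\cdots a_n}\leq Ce^{L_n},\qquad
\|\partial^\alpha u\|_p\leq\frac{(n+1)^{Cn}a_n^{1/p}}{a_0\cdots a_n}\leq Ce^{-A}M_k.
$$
Thus $u\in\Sc_0(\R^d)$ and $\|u\|_\M\leq Ce^{-A}$. Now let $A\to\infty$.
\end{proof}

\section{Conclusions and open questions}

On the line, every weight sequence falls into exactly one of three cases. If $\mu_\M<\infty$ and $\sum N_{k-1}/N_k=\infty$, then $\Sh_\theta$ is a quasi-analytic class. If $\mu_\M<\infty$ and the sum converges, it is a class of smooth functions containing nonzero functions with compact support. If $\mu_\M=\infty$, then
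$$X_0\subsetneq\Sh_\theta\subsetneq\Sh_{\theta'}\subsetneq\Ch=X,\qquad 0\leq\theta<\theta'.$$
The growth condition cannot be relaxed to $\log^+\|f^{(k)}\|_\infty=O(q^{-k})$ for any weight, since by Lemma~\ref{l:one} the completion would then contain $X_0$.

Two questions are not settled here. When $\mu_\M=\infty$, we have no intrinsic description of the sequences that belong to $\Sh_\theta$, although \eqref{e:nonconc} is a necessary condition. In dimensions $d\geq2$ we have located the threshold, but have not proved an analogue of the two-sided estimate in Theorem~\ref{t:smooth}.

\end{document}
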